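# Exact Counting of the Low Bands of Directly Projected Composite Fermions

Claude

*Autonomous unpublished manuscript*

Composite fermion wave functions are projected onto the lowest Landau level, and some of them are lost in the process. We determine the loss analytically for the original, direct projection, with any even number $2p$ of attached flux quanta and for all sizes above explicit bounds. The lowest band loses nothing in a finite range of fillings around every fraction $n/(2pn+1)$. At these fractions the first excited band loses exactly its $L=1$ multiplet. At $2/(4p+1)$ we also count the second excited band exactly, and find that the accepted exclusion rule for excitons fails for this projection.

---

The spectrum of interacting electrons in the lowest Landau level (LL) splits into bands. Dev and Jain (DJ) [1] found, for six electrons, that the projected wave functions of the composite fermion (CF) theory [2] reproduce the lowest band state by state. They also noticed that the projection annihilates the $L=1$ state of the first excited band at $\nu=1/3$. Further linear dependences were found numerically in Ref. [3], and Balram, Wójs and Jain (BWJ) [4] summarized them in exclusion rules expected to hold for any number of electrons.

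We ask three questions about the DJ wave functions for large systems. (i) Do all states of the lowest band survive the projection? (ii) Which states of the excited bands are lost? (iii) Does the answer depend on how one projects? The answer to the last question is yes, already for the second excited band at $\nu=2/5$.

We work on the sphere [5], with $N$ electrons, effective flux $q=2S^*\ge0$, and $m=2p\ge2$. The trial states are

$$\overline\chi[\Phi]={\cal P}\prod_{i<j}(u_iv_j-v_iu_j)^{m}\,\Phi ,\tag{1}$$

where $\cal P$ is the orthogonal projector onto the lowest LL. The LLs at flux $q$ are numbered $a=0,1,\dots$. The band ${\cal B}_j$ consists of the states $\Phi$ whose LL indices add up to $j$ more than the minimum. We call $\Phi\in{\cal B}_j$ *lost* if $\overline\chi[\Phi]$ is zero or a combination of trial states of lower bands. The lost states form a rotationally invariant subspace ${\cal R}_j$, and the $j$th CF band is ${\cal B}_j/{\cal R}_j$.

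Write

$$N=n(q+n)+k,\qquad q_n=\tfrac13\,n(n-1)(2n-1),\tag{2}$$

so that $k=0$ corresponds to $n$ filled LLs and $\nu=n/(2pn+1)$. We prove the following for every $p\ge1$.

**(A)** If $n|k|\le q+1-q_n$, then ${\cal R}_0=0$. For $n\le4$ this also holds whenever $0\le k\le q+1-q_n$.

**(B)** If $k=0$ and $q\ge q_n+n$, then ${\cal R}_1$ is exactly the $L=1$ multiplet. The first excited CF band has $L=2,3,\dots,q+2n-1$.

**(C)** If $k=0$ and $q+1\ge q_n+j(n+1)$, the $j$th CF band has at least $\binom{q+1-q_n-jn}{j}\binom{q+2n+1}{j}$ states. For fixed $n$ and $j$, only a fraction $O(1/N)$ of the band is lost.

**(D)** If $n=2$, $k=0$ and $N\ge16$, the numbers of multiplets lost from ${\cal B}_2$ at $L=0,1,2,\dots,q+4$ are $1,1,3,3,\dots,3,2,1$. The number of states in the second excited CF band is

$$\binom{q+3}{2}\binom{q+5}{2}-(q+4)^2 .\tag{3}$$

The BWJ rules predict four lost multiplets at $L=2$, whereas (D) gives three.

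We first express Eq. (1) through differential operators. An orbital of level $a$ is a harmonic polynomial $Y$ of degree $q+a$ in $u,v$ and degree $a$ in $\bar u,\bar v$. Multiplication by $Y$ followed by projection equals $Y(u,v,\partial_u,\partial_v)$, up to a nonzero constant [6]. Put $u=z$, $v=1$ and $M=m(N-1)$. On the Jastrow factor we then have $\partial_u=\partial$ and $\partial_v=M-z\partial$.

Thus $Y$ becomes $f(z)\partial^a$ plus lower derivatives, with $f$ in the space $V_a$ of polynomials of degree at most $q+2a$. The map $Y\mapsto f$ is rotationally covariant and nonzero, and hence bijective. We obtain

$$\overline\chi[\Phi]=T_\Phi\,\Delta^m,\qquad \Delta=\prod_{i<j}(z_j-z_i),\tag{4}$$

where $T_\Phi$ is an antisymmetric differential operator.

We always place derivatives on the right, and write $x$ for $z$ and $y$ for $\partial$. The highest-order part of $T_\Phi$ is $\Phi$ with each orbital replaced by $f(x)y^a$, and we identify it with $\Phi$. An antisymmetric operator that annihilates $\Delta^m$ is called *null*. A state is lost precisely when $T_\Phi$ can be made null by adding operators of lower bands.

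One source of lost states is evident. The generators of rotations, $\sum\partial_i$, $\sum(z_i\partial_i-M/2)$ and $\sum(z_i^2\partial_i-Mz_i)$, annihilate $\Delta^m$. The operator of a level-$a$ orbital composed with a one-particle generator is a combination of operators of levels at most $a+1$. This follows from the decomposition into harmonic polynomials, since $u\partial_u+v\partial_v$ acts as a constant. Therefore

$$K_0{\cal B}_{j-1}+K_1{\cal B}_{j-1}+K_2{\cal B}_{j-1}\subset{\cal R}_j,\qquad K_l=\sum_i x_i^l\,y_i .\tag{5}$$

The $K_l$ carry $L=1$ and are the analog of the Kohn mode. The case $j=1$ is the annihilation seen by DJ. The difficulty lies in showing that the other states survive. We do this by gathering the electrons into small clusters.

A *shape* is a determinant $\{x^{b_1}y^{a_1},\dots,x^{b_r}y^{a_r}\}$ for $r$ particles. Its order is $e=\sum a_i$, its degree is $\xi=\sum b_i$, and its *depth* is $e-\xi$. Entries with $a_i\ge n$ are called *excited*, and $s$ is their number. For a fixed $\epsilon\ge0$, the *weight* of the shape is $e+\epsilon s$.

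A homogeneous polynomial $Q$ in $r$ variables, which we call a *probe*, defines the linear form

$$T\mapsto Q(\partial)\,T\Delta^m\big|_{z=0}.$$

Here $\Delta$ refers to the $r$ particles of the cluster. This form is nonzero on finitely many shapes, all of one depth. Its *leading part* is its restriction to those of least weight.

We write such forms as exterior products of $\psi_a,\psi_a',\dots$, where $\psi_a(t)$ evaluates the coefficient of $y^a$ at $x=t$. Since $\Delta$ is translationally invariant, a probe can be placed at any point $t$.

*Lemma 1. Let $\alpha_1,\alpha_2,\dots$ be leading parts whose particle numbers add up to $N$ and whose weights add up to $W$. If $T$ is null and has no term of weight above $W$, then $\alpha_1(t_1)\alpha_2(t_2)\cdots$ vanishes on $T$.*

To prove this, take distinct $t_i$ and assign the particles to clusters near these points. Write $\Delta^m=U\prod_i\Delta_{(i)}^m$, where $U$ contains the factors joining different clusters. Near the chosen points $U$ is analytic, nonzero and symmetric within each cluster. We have

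$$(U^{-1}TU)\prod_i\Delta_{(i)}^m=0 .\tag{6}$$

Conjugation by $U$ only adds terms in which some powers of $y$ are lowered, and these have smaller weight. Expand $U^{-1}TU$ into products of shapes centered at the $t_i$, and apply the probes. Finitely many terms contribute, and in each of them the $i$th factor has at least the weight of $\alpha_i$. Only the weight-$W$ part of $T$ and the leading parts remain. Their sum is the Laplace expansion of the stated product. Coinciding points follow by continuity. ∎

Let $[k_0,k_1,\dots]$ be the shape with entries $x^by^a$, $b<k_a$. The same symbol with an argument $t$ denotes the dual form $\prod\psi_a^{(b)}(t)/b!$. We need three families:

$$\omega_r=[\underbrace{1,\dots,1}_{r}],\qquad \Pi_\ell=[\underbrace{\ell,\dots,\ell}_{n},1],\qquad \Gamma_c=[\underbrace{c,\dots,c,c+1,c,\dots,c}_{n}] .\tag{7}$$

Here $\ell\ge1$ and $0\le c\le n-1$, and the extra entry of $\Gamma_c$ is in level $c$. The $\Gamma_c$ are needed because the degeneracy of the LLs on the sphere increases with $a$.

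By the Pauli principle, a shape with $r$ entries satisfies

$$\xi\ge\mu(r-s),\qquad \mu(r)=\sum_{i=0}^{r-1}\lfloor i/n\rfloor .\tag{8}$$

Among shapes with $s=0$ and with the size and depth of $\Gamma_c$, only $\Gamma_c$ attains this bound. Likewise $\omega_r$ is the only shape of its size and depth with $\xi=0$.

*Lemma 2. None of the shapes in Eq. (7) is null.*

For $\omega_r=\Delta(\partial)$ use the probe $\Delta^{m-1}$, which gives $\Delta^m(\partial)\Delta^m>0$. Hence $\omega_r(t)$ is a leading part for $\epsilon=0$. The form $\omega_{n+1}(t_1)\omega_n(t_2)\cdots\omega_n(t_\ell)$ gives on $\Pi_\ell$ a product of Vandermonde determinants. By Lemma 1, $\Pi_\ell$ is not null.

For $\Gamma_c$ we use induction on $c$, starting from $\Gamma_0=\omega_1$. Place at $0$ a probe that does not vanish on $\Gamma_{c-1}$, and at $1$ the probe $\Delta^{m-1}$ for $\omega_n$. Normalize both to give $1$ on these shapes. Apply them to $U^{-1}\Gamma_c\Delta^m$ divided by $\prod(z_i-1)$, where the product runs over the first cluster.

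The order of $\Gamma_c$ exceeds the sum of the orders of $\Gamma_{c-1}$ and $\omega_n$ by one, and no excited entries occur. There are thus three contributions. To evaluate them, note that contraction with $\omega_n(1)$ followed by the division turns $\Gamma_c$ into $\pm\Gamma'$. The shape $\Gamma'$ has $c$ entries in level $c$ and $c-1$ in each other level below $n$.

(a) The first cluster takes the extra order. This gives zero, because $\Gamma'$ and $\Gamma_{c-1}$ have different depths.

(b) One derivative acts on $U$. In the second cluster this gives zero, since it requires either an excited entry or two equal entries. In the first cluster it applies $\sum_i mn\,(x_i-1)^{-1}\partial/\partial y_i$ to $\Gamma'$. Only the lowering of the entry $x^{c-1}y^c$ produces $\Gamma_{c-1}$, and the result is $\pm cmn$.

(c) The second cluster takes the extra order. The level occupations force its shape to be $\omega_n$ with $y^{c-1}$ replaced by $xy^c$. The result is $\pm\kappa$, where $\kappa$ is the value of the second probe on this shape.

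It remains to show that $|\kappa|<cmn$. Let $\langle\cdot\rangle$ be the average with the normalized weight $e^{-\sum|z_i|^2}$, for which $z$ is adjoint to $\partial$. Regard the $n$-particle $\Delta$ as a polynomial $P(z)$ in $z=z_1$, and let $Az^{c-1}$ be its term of degree $c-1$. Take the adjoint of the shape in (c), expand it along the replaced row, and integrate by parts. This gives

$$\kappa\,\langle|P|^{2m}\rangle=n\big\langle\bar P^m A z^c\,\partial P^{m-1}\big\rangle=n\big\langle\bar P^mP^{m-1}Az^{c-1}(|z|^2-c)\big\rangle .\tag{9}$$

At fixed $z_2,\dots,z_n$, the term $Az^{c-1}$ is an average of rotations of $P$ with phase factors. Its $L^{2m}$ norm is therefore at most that of $P$. Hölder's inequality then yields

$$|\kappa|\le n\,\big[{\rm E}(X-c)^{2m}\big]^{1/2m},\tag{10}$$

where $X>0$ has probability density proportional to $X^{m(c-1)}e^{-X}$.

The region $X<c$ contributes at most $c^{2m}\le(mc)^{2m}/16$ to this moment. For $c=1$ the remaining region contributes $(2m)!/e\le(2/e)m^{2m}$. For $c\ge2$ we use $X-c\le\lambda e^{(X-c)/\lambda-1}$ with $\lambda=m(c+1)$. The remaining region then contributes at most

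$$\frac{c+1}{c-1}\,e^{-2c/(c+1)}\,m^{2m}\exp\Big(m\int_{c-1}^{c+1}\ln t\,dt\Big)<0.8\,(mc)^{2m},$$

by the concavity of the logarithm. In all cases the moment is below $(mc)^{2m}$, so $|\kappa|<cmn$. ∎

Now choose $\epsilon=n-\frac12$. At fixed depth, minimizing the weight means minimizing $\xi+\epsilon s$. For $\Gamma_c$, each excited entry lowers the bound (8) by at most $n-1<\epsilon$. For $\Pi_n$, the first excited entry lowers it by $n>\epsilon$, and each further one by at most $n-1$.

Consequently $\Gamma_c$, $\Pi_n$ and $\omega_r$ with $r\le n$ are each the unique shape of least weight for their size and depth. By Lemma 2, their dual forms are leading parts. For $n\le4$ the same holds for $\omega_{n+1}$. Indeed, its depth is $1,3,6,10$ for $n=1,2,3,4$, while $n+1$ unexcited entries reach at most $-1,1,4,9$.

By the *background* we mean $2c$ copies of $\Gamma_c$ for each $c=1,\dots,n-1$. It supplies $q_n+2a$ factors in each level $a<n$, so that each of these levels needs $q+1-q_n$ more to be full.

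A product of our forms at distinct points gives a nonzero confluent Vandermonde determinant on each full level. Suppose instead that a level has $j$ holes, and let $F(w)$ be the monic polynomial whose roots, with multiplicity, are the points used in that level. We then obtain the Vandermonde determinant of these roots, with the holes in the state $F\wedge wF\wedge\dots\wedge w^{j-1}F$. We regard a particle-hole state as a linear map from hole wave functions to particle wave functions.

We can now prove (A). For $k\ge0$, a state of ${\cal B}_0$ is specified by the antisymmetric wave function of the $k$ particles in level $n$. Use the background, $k$ copies of $\Pi_n$ at $x_1,\dots,x_k$, and $q+1-q_n-nk$ copies of $\omega_n$. If the state is lost, Lemma 1 says that this wave function vanishes at arbitrary $x_1,\dots,x_k$. The state is therefore zero. For $n\le4$ we may use $\omega_{n+1}$ in place of $\Pi_n$, with $q+1-q_n-k$ copies of $\omega_n$.

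For $k=-h<0$ we may assume $n\ge2$, since otherwise no projection is needed. The wave function in level $n-1$ is a Vandermonde determinant times a symmetric polynomial $\tau$, of degree at most $h$ in each variable. Keep only $\max(0,2n-2-h)$ copies of $\Gamma_{n-1}$ in the background. Complete level $n-1$ with $r$ copies of $\omega_n$, and then the lower levels with copies of $\omega_{n-1}$. Counting the factors gives $r\ge q+1-q_n-h\ge(n-1)h$.

If the state is lost, Lemma 1 says that $\tau$ vanishes when $r$ variables are free and the others are merged into prescribed groups of at most $n$. Suppose $\tau\ne0$, and form these groups by adding one variable at a time. Just before the polynomial first vanishes, it is divisible by $t-x$ for at least $r+1$ free variables $x$, where $t$ is the position of the growing group. But its degree in $t$ is at most $(n-1)h\le r$. This contradiction proves (A).

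We turn to the first excited band. Here ${\cal B}_1$ is the space of linear maps $V_{n-1}\to V_n$. The multiplet $L=\rho+1$ is generated by the map $(d/dx)^\rho$, with $0\le\rho\le q+2n-2$. By Eq. (5), the multiplet with $\rho=0$ is lost.

Suppose that one with $\rho\ge1$ is lost. Its operator $T$ is then null, because the ground state has a different $L$. Put $\ell=\min(\rho,n)$. Use the background, one $\Pi_\ell$ at $x$, one $\omega_{n-1}$ (absent if $n=1$), and $q-q_n-\ell$ copies of $\omega_n$. The product evaluates to a nonzero multiple of $F^{(\rho)}(x)$, where $F$ has degree $q+2n-2$ and an $\ell$-fold root at $x$. This is nonzero when all points are real and $x$ is the smallest. For $\ell=n$ this contradicts Lemma 1.

For $\ell=\rho<n$ we return to the expansion of Eq. (6). In a contributing term, each cluster has the depth of its reference shape, and the total order is at most that of the reference shapes. The total degree $\xi$ is therefore at most its reference value. There is at most one excited entry.

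If the $\Pi_\rho$ cluster has no excited entry, its degree exceeds the reference by at least $\rho+1$. Eq. (8) gives an excess of at least $\rho$, and equality is incompatible with the depth. Another cluster can fall below its reference degree only if it holds the excited entry, and then by at most $\rho$. The reason is that the excited terms of $T$ come from the ground state operator by the substitution $fy^{n-1}\to f^{(\rho)}y^n$, and conjugation by $U$ never lowers a degree.

The excited entry must therefore lie in the $\Pi_\rho$ cluster, and Eq. (8) then leaves only the reference shapes. The conclusion of Lemma 1 still holds, and (B) follows.

For (C), use the background, $j$ copies of $\Pi_n$ at $x_1,\dots,x_j$, $j$ copies of $\omega_{n-1}$, and $q+1-q_n-j(n+1)$ copies of $\omega_n$. This product sees only the component $\sigma$ of $\Phi$ that has $j$ holes in level $n-1$ and $j$ particles in level $n$. Divide by the Vandermonde factors and move the background to the origin. For a lost state, $\sigma$ then vanishes at $x_1,\dots,x_j$ on the hole state

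$$G(w_1,\dots,w_j)\prod_{l}\Big[w_l^{\,q_n+2n-2}\prod_i(w_l-x_i)^n\Big].\tag{11}$$

By linearity, $G$ may be any antisymmetric polynomial of degree at most $q-q_n-jn$ in each variable.

Take for $G$ a determinant of monomials, and extract the coefficient of a monomial in the $x_i$ with decreasing exponents at most $q+2n$. The resulting condition involves its own matrix element of $\sigma$, together with elements of smaller total hole degree. These conditions are triangular and hence independent. Their number is the bound in (C). Since $\dim{\cal B}_j=\binom{q+2n-1}{j}\binom{q+2n+1}{j}+O(q^{2j-2})$, the lost fraction is $O(1/N)$.

We come to (D), where $n=2$ and $N=2q+4$ with $q\ge6$. We now take $\epsilon=0$. Besides the $\omega_r$, we have the leading parts

$$\beta=\psi_0(\psi_1\psi_1'+\psi_0'\psi_2),\qquad \tilde\beta=\psi_0\psi_1\psi_1'\psi_2+\psi_0\psi_0'\psi_1\psi_3 .\tag{12}$$

The displayed terms correspond to the only shapes of least degree for their size and depth. The first term of each form is present by Lemma 2, applied to $[1,2]$ and $[1,2,1]$. The relative coefficients are fixed because a leading part vanishes on multiples of $K_0$.

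A state of ${\cal B}_2$ has a two-pair component $\sigma$ and two one-pair components, $\sigma_{02}:V_0\to V_2$ and $\sigma_{13}:V_1\to V_3$. Assume that the state is lost. For $H$ of degree $q+1$, write $\sigma(H;x_1,x_2)$ for the image of $H\wedge wH$.

The product $\omega_3(x_1)\omega_3(x_2)$ with $q-1$ copies of $\omega_2$ shows that $\sigma(H;x_1,x_2)$ vanishes whenever $H(x_1)=H(x_2)=0$. In homogeneous coordinates, these two equations in $(H,x_1,x_2)$ define a complete intersection. It is reduced, because the roots are simple at a generic point of each component. Hence $\sigma$ lies in the ideal that they generate, and by antisymmetry

$$\sigma=H(x_1)\,g(H;x_1,x_2)-H(x_2)\,g(H;x_2,x_1),\qquad g(H;t,x)=\sum_{l=0}^3t^lg_l(H;x).\tag{13}$$

Each $g_l$ is linear in $H$ and has degree at most $q+4$ in $x$.

Next use $\omega_3(x)\beta(t_1)\beta(t_2)\beta(t_3)$, with copies of $\omega_2$ at $Z_1,\dots,Z_{q-4}$. Let $F$ be monic with simple roots at all $q$ points. Put $R=\prod_i(w-t_i)$ and $H_i=FR/(w-t_i)^2$.

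At most one $\beta$ can contribute its second term, since otherwise level $0$ is overfilled. When $\beta(t_i)$ does so, the Vandermonde factors change by $F'(t_i)/H_i(t_i)^2$, with a sign independent of $i$. Using $H_i(t_i)=F'(t_i)R'(t_i)$ and $H_i(x)=0$, we find

$$\pm\sigma_{02}(F;x)=\sum_i\frac{g(H_i;t_i,x)}{R'(t_i)}=\sum_{l}g_l\Big(F\Big[\frac{w^lR'}{R}-lw^{l-1}\Big];x\Big).\tag{14}$$

The last step uses the derivative of the partial fraction expansion of $w^l/R$.

The left side of Eq. (14) is unchanged when $t_1$ and $Z_1$ are exchanged. Subtracting the two versions shows that

$$\tilde g(f;x)=\sum_l g_l(w^lf;x),\qquad \deg f\le q-2,$$

vanishes whenever $f(x)=0$. Thus $\tilde g=f(x)\varphi(x)$ with $\deg\varphi\le6$. Extend $\varphi$ from the diagonal to a symmetric polynomial $\varphi(t,x)$ that is cubic in each variable. Subtracting $H(x)\varphi(t,x)$ from $g$ leaves $\sigma$ unchanged and makes $\tilde g=0$.

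For each power of $x$, the solutions of $\tilde g=0$ form a space of dimension $4(q+2)-(q-1)=3(q+3)$. They include

$$g(H;t,x)=\sum_{l=0}^2t^l\gamma_l\big((w-t)H;x\big),\qquad\gamma_l\in{\cal B}_1 .\tag{15}$$

This expression vanishes only if all $\gamma_l=0$. Indeed, if it vanishes, $\sum t^l\gamma_l(F;x)$ is divisible by $F(t)$, whose degree in $t$ exceeds two. By the dimension count, Eq. (15) gives every solution.

With Eq. (15), Eq. (13) is exactly the two-pair component of $\sum K_l\gamma_l$. After subtracting a state of the form (5), we may therefore assume $\sigma=0$. The test leading to Eq. (14) now gives $\sigma_{02}(F;x)=0$ whenever $F(x)=0$.

Next use $\tilde\beta(x)\beta(t_1)\beta(t_2)$ with $q-3$ copies of $\omega_2$. Its contribution from $\sigma_{02}$ vanishes by what was just shown. It therefore gives $\sigma_{13}(F;x)=0$ for

$$F=(w-x)(w-t_1)^2(w-t_2)^2\prod_i(w-Z_i).$$

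These polynomials span the elements of $V_1$ that vanish at $x$. Both one-pair components are thus multiplications by quartic polynomials, and have $L=2$.

By rotational symmetry, it remains to consider the state $(\theta_0D_0+\theta_1D_1)\Phi_0$. Here $\Phi_0$ is the ground state, and $D_a$ is the one-body operator that multiplies an entry of level $a$ by $y^2$. We must show that this state is lost only if $\theta_0=\theta_1=0$.

Let $\Gamma=[k_0,k_1]$ be one of $[1,1]$, $[1,2]$, $[2,2]$, $[3,1]$. If the state is lost, then

$$\big((\theta_0D_0+\theta_1D_1)\Gamma\big)\,\Delta^m=(\text{an antisymmetric operator of lower order})\,\Delta^m .\tag{16}$$

Suppose otherwise. Some probe then vanishes on all lower orders but not on the left side. Multiply its leading part $\alpha$ by $2+k_0-k_1$ copies of $\beta$ and $q-1-2k_0+k_1$ copies of $\omega_2$. The transpose of $\theta_0D_0+\theta_1D_1$ annihilates $\beta$ and $\omega_2$. It sends $\alpha$ to a nonzero multiple of $\Gamma(t)$, plus terms with higher levels that vanish on $\Phi_0$. The product is therefore nonzero on our state, contrary to Lemma 1.

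For $m=2$ we take $\Gamma=[3,1]$ and $\Gamma=[2,2]$. In each case only one shape of lower order has the required depth. Table I lists two coefficients of each polynomial entering Eq. (16). They give, respectively,

$$18\,\theta_1=17\,\theta_0,\qquad 145\,\theta_1=142\,\theta_0 .\tag{17}$$

Hence $\theta_0=\theta_1=0$.

For $m\ge4$, first take $\Gamma=[1,1]$. Both $D_0\Gamma$ and $D_1\Gamma$ act as $-2\partial_1^3$, and no shape of lower order has depth $3$. Thus $\theta_0+\theta_1=0$.

For $\Gamma=\{1,y,xy\}$ we have the identity

$$D_1\Gamma-2D_0\Gamma=K_0\{1,y^2,xy\}+K_1\{1,y,y^2\}.$$

Also, $(D_0+D_1)\Gamma$ is the highest-order part of $\sum\partial_i^2\circ\Gamma$. Unless $\theta_0+2\theta_1=0$, Eq. (16) therefore makes $\sum\partial_i^2\,\Gamma\Delta^m$ proportional to $\omega_3\Delta^m$.

To exclude this, put $\zeta_\pm=z_1+e^{\pm2\pi i/3}z_2+e^{\mp2\pi i/3}z_3$, so that $\Delta\propto\zeta_+^3-\zeta_-^3$. The polynomial $\Gamma\Delta^m$ is nonzero, antisymmetric, translationally invariant and divisible by $\Delta^{m-2}$. Its degree then makes it a multiple of $\zeta_+\zeta_-\Delta^{m-1}$. The two polynomials to be compared are thus $\partial_+\partial_-(\zeta_+\zeta_-\Delta^{m-1})$ and $(\partial_+^3-\partial_-^3)\Delta^m$.

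Apart from overall constants and a common factor $(-1)^j\binom{m-1}{j}$, their coefficients of $\zeta_+^{3i}\zeta_-^{3j}$, with $i+j=m-1$, are

$$(3i+1)(3j+1)\qquad\text{and}\qquad(3i+1)(3i+2)+(3j+1)(3j+2).$$

From $j=0$ to $j=1$ the first increases and the second decreases, so the polynomials are not proportional. Hence $\theta_0+2\theta_1=0$, and again $\theta_0=\theta_1=0$.

We have shown that ${\cal R}_2=\sum K_l{\cal B}_1$. To count this space, suppose $\sum K_l\gamma_l=0$. Eq. (13) then forces $g=H(x)\varphi(t,x)$ with $\varphi$ symmetric, and $\tilde g=0$ forces $\varphi(x,x)=0$. This leaves at most $10-7=3$ relations. They are supplied by $K_l(K_{l'}\Phi_0)=K_{l'}(K_l\Phi_0)$, which form an $L=1$ multiplet.

Thus ${\cal R}_2$ is $(L{=}1)\otimes{\cal B}_1$ with one $L=1$ multiplet removed. This gives the list in (D), and $\dim{\cal R}_2=3(q+3)(q+5)-3$. Subtracting from

$$\dim{\cal B}_2=\binom{q+3}2\binom{q+5}2+(q+1)(q+5)+(q+3)(q+7)$$

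gives Eq. (3), and the proof of (D) is complete.

The results have the following limits. Statement (A) contains every lowest band studied by DJ. It covers all fillings of the first two LLs when $q\ge3$, and all fillings of the first five when $q\ge234$. For higher effective fillings $\nu^*$ it covers, asymptotically, the windows $|\nu^*-n|<1/n$. We have not proved it between these windows, for $q<q_n-1$, or for negative effective flux. All four statements concern the trial states, and we make no claim about their overlaps with the Coulomb eigenstates.

Several earlier works bear on ours. Wu and Jain [3] asked for a general understanding of how many states are eliminated. BWJ argued from their rules that the eliminated states are thermodynamically unimportant at low temperatures, and (C) proves the corresponding statement for each fixed band. Clustering properties and root configurations of Jain states were studied in Refs. [7,8], and the idea of examining these states through clusters goes back to such work. Ref. [9] traces linear dependences of bosonic CF states to translational invariance, which is close in spirit to Eq. (5). Ref. [10] gives necessary conditions for a projection to be nonzero. Gattu and Jain [11] showed that the direct and Jain–Kamilla projections retain different excitons at $\nu=1/3$ when the level index is of order $N$. The difference found here occurs at a fixed excitation energy of two units.

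Two questions remain about this difference. (i) How can (D) be reconciled with BWJ, who found numerically that one $L=2$ exciton across two levels is lost at $\nu=2/5$ for $N\le16$? (ii) Is there a projection for which that exciton is lost at every size?

On the first question, BWJ use two projections and note that the direct one is practical only up to about ten electrons. Their largest systems presumably rest on the Jain–Kamilla method, to which (D) does not apply.

On the second, consider the hard-core projection $\Delta^{m-1}{\cal P}(\Delta\Phi)$ of Ref. [12]. Since $\sum\partial_i^2\Delta=0$, the argument leading to Eq. (5) shows that this projection loses $(D_0+D_1)\Phi_0$, in addition to the states (5). We showed above that this state is not of the form (5). The hard-core projection therefore loses at least four $L=2$ multiplets, while the direct projection loses exactly three. For every even $N\ge16$, the two projections give second excited bands of different dimensions.

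**References**

[1] G. Dev and J.K. Jain, Phys. Rev. Lett. **69**, 2843 (1992).

[2] J.K. Jain, Phys. Rev. Lett. **63**, 199 (1989).

[3] X.G. Wu and J.K. Jain, Phys. Rev. B **51**, 1752 (1995); arXiv:cond-mat/9409052.

[4] A.C. Balram, A. Wójs, and J.K. Jain, Phys. Rev. B **88**, 205312 (2013); arXiv:1307.1291. The rule in question is the exclusion of $|2\to4;2\rangle$ in their Eq. (2).

[5] F.D.M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[6] S.M. Girvin and T. Jach, Phys. Rev. B **29**, 5617 (1984). For the sphere, see J.K. Jain and R.K. Kamilla, Int. J. Mod. Phys. B **11**, 2621 (1997).

[7] N. Regnault, B.A. Bernevig, and F.D.M. Haldane, arXiv:0901.2121.

[8] A. Sterdyniak, B.A. Bernevig, N. Regnault, and F.D.M. Haldane, arXiv:1105.5907.

[9] M.L. Meyer, O. Liabøtrø, and S. Viefers, arXiv:1507.04099.

[10] L. Chen and K. Yang, arXiv:2006.15814, Appendix C.

[11] M. Gattu and J.K. Jain, arXiv:2610.32763.

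[12] X.G. Wu, G. Dev, and J.K. Jain, Phys. Rev. Lett. **71**, 153 (1993).

**Table Caption**

Table I. Coefficients of the monomial in $z_1,\dots,z_4$ with the listed exponents, in the result of applying each operator to $\Delta^2$. The column $\Gamma_<$ refers to the only shape of lower order and equal depth. Each entry follows by termwise differentiation of

$$\begin{aligned}\Delta^2={}&(6420)-2(6411)-2(6330)+2(6321)-6(6222)-2(5520)+4(5511)+2(5430)\\&-2(5421)-4(5331)+4(5322)-6(4440)+4(4431)+4(4422)-6(4332)+24(3333),\end{aligned}$$

where each bracket denotes the sum of the distinct monomials with those exponents.

| $\Gamma$ | $\Gamma_<$ | exponents | $\Gamma_<\Delta^2$ | $(D_0\Gamma)\Delta^2$ | $(D_1\Gamma)\Delta^2$ |
|---|---|---|---|---|---|
| $\{1,x,x^2,y\}$ | $\{1,x,y,xy\}$ | 7, 4, 1, 0 | $14$ | $-96$ | $72$ |
| | | 6, 5, 1, 0 | $-58$ | $320$ | $-216$ |
| $\{1,x,y,xy\}$ | $\{1,x,y,y^2\}$ | 7, 2, 1, 0 | $132$ | $-108$ | $180$ |
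| | | 5, 4, 1, 0 | $24$ | $600$ | $-600$ |
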